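\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\din}{d_{\rm in}}
\newcommand{\dout}{d_{\rm out}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dv}{div}
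\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\title[Foldy--Lax approximation for hybrid dimers]{A short proof of the
Foldy--Lax approximation for a cluster of hybrid dielectric--plasmonic dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Foldy--Lax approximation of Cao, Ghandriche and
Sini for electromagnetic scattering by many resonant dielectric--plasmonic
dimers. The particles have size $a$, the dimers are $a^{t_2}$ apart, and the
detuning from resonance is of order $a^h$. After one change of unknown, the
Lippmann--Schwinger equation and the Foldy--Lax system are small perturbations
of the same matrix equation. The proof needs one Schur complement, one bound
for the dipole interaction matrix, and Neumann series.

The remainder we obtain is $O(a^{5-2h-3t_2})$, and this order is attained. The
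remainder $O(a^{10-3h-23t_2/2})$ of the original statement therefore holds when
$h+17t_2/2\ge5$ and is false otherwise. At the critical density we give an
explicit invertibility condition, and show that the original one is not
sufficient there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Background and motivation}

A small dielectric particle of high index resonates as a magnetic dipole
\cite{ALZ,CGS1}, and a small plasmonic particle as an electric dipole
\cite{ARYZ}. A hybrid dimer consists of one particle of each kind, tuned to the
same frequency. Cao, Ghandriche and Sini treated one dimer in \cite{CGS2} and a
large cluster in \cite{CGS3}. The main result of the latter paper,
\cite[Theorem 1.4]{CGS3}, replaces the Maxwell system by a linear system with
twelve unknowns per dimer. Its proof is the only one we know. It bounds four
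projections of the field on each dimer through coupled inequalities, and
estimates the Taylor remainders family by family in a long supplement.

Our proof rests on three observations.
\begin{itemize}
\item Once the solenoidal part of the dielectric current is weighted by
$a^{-1}$, the two kinds of particles have the same block structure. One Schur
complement inverts both.
\item The same weight turns the interaction into a single $6\times6$ dipole
kernel. Freezing this kernel at the centers is the only Taylor expansion
between particles, and it is of order zero.
\item In the $\LL^2$ norm over the whole cluster all errors are small
operators. Solvability, the a-priori bound and the error estimate then come
from the same Neumann series.
\end{itemize}

Several ingredients are borrowed. The algebraic system, and the description of
magnetic moments by vector potentials, come from \cite{CGS1,CGS2,CGS3}. Ammari,
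Li and Zou \cite{ALZ} write the high-contrast volume operator in blocks
according to the Helmholtz decomposition. Bounding an interaction matrix by the
mean value property is a device of Maz'ya and Movchan \cite{MM}, used for the
Maxwell system by Bouzekri and Sini \cite{BS} and again in \cite{CGS3}. The
shift of the resonances with the particle size, which limits the accuracy, is
classical \cite{BH,ARYZ}. No lemma of \cite{CGS1,CGS2,CGS3} is used.

The theorem of \cite{CGS3} is not true throughout its printed range of
parameters. We prove it with the optimal remainder, and Section~\ref{sec:disc}
compares the two statements point by point.

\subsection{Main results}

Let $D$ be the union of $\aleph$ dimers $D_m=D_{m_1}\cup D_{m_2}$. For $k>0$ we
consider
\begin{equation}\label{maxwell}
\Curl E=ikH,\qquad \Curl H=-ik(1+\eta)E\quad\text{in }\R^3,
\end{equation}
where $\eta=\eta_\ell$ in $D_{m_\ell}$ and $\eta=0$ outside $D$. The incident
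wave is $E^{Inc}=\pp\,e^{ik\theta\cdot x}$,
$H^{Inc}=(\theta\times\pp)\,e^{ik\theta\cdot x}$, with real orthogonal unit
vectors $\theta,\pp$. The scattered field $E^s=E-E^{Inc}$ is outgoing, and its
far field is defined by
$E^s(r\hat x)=r^{-1}e^{ikr}\bigl(E^\infty(\hat x)+O(r^{-1})\bigr)$. Put
\[
\Phi_k(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad
\Upsilon_k=k^{-2}\nabla\nabla\Phi_k+\Phi_kI .
\]
Gradients act on the first variable unless we indicate otherwise. On
$\LL^2(B)=L^2(B;\C^3)$ we use the Newtonian operator
$Nf=\int_B\Phi_0(\cdot,y)f(y)\,dy$, the magnetization operator
$\nabla M=-\nabla\dv N$, and the orthogonal projector $\PP$ onto
$\HH_0(\dv=0)=\{f:\dv f=0,\ \nu\cdot f=0\text{ on }\partial B\}$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item \emph{The cluster.} We have $D_{m_\ell}=z_{m_\ell}+aB_\ell$, where
$B_1,B_2$ are Lipschitz domains of diameter at most $1$ containing the origin.
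The distances $\din=\min_m\dist(D_{m_1},D_{m_2})$ and
$\dout=\min_{m\ne j}\dist(D_m,D_j)$ satisfy
\[
\din=\alpha_0a^{t_1},\qquad \dout=\beta_0a^{t_2},\qquad
\aleph\,\dout^3\le L^3,\qquad 0<t_2\le t_1<1,
\]
with fixed positive constants $\alpha_0,\beta_0,L$.

\item \emph{The shapes.} As in \cite{CGS3}, $\Curl$ maps
$\HH_0(\Curl)\cap\HH(\dv=0)$ onto $\HH_0(\dv=0)$ in $B_\ell$. (This holds for
simply connected domains \cite[Theorem 3.17]{ABDG}.) We fix a bounded real
right inverse $V$ of this map. Let $\lambda_1>0$ be an eigenvalue of
$\PP N\PP$ in $B_1$, and $\lambda_2\in(0,1)$ an isolated eigenvalue of
$\nabla M$ in $B_2$. Let $\Pi_1,\Pi_2$ be the orthogonal projectors onto the
eigenspaces. With sums over real orthonormal bases of $\ran\Pi_1$ and
$\ran\Pi_2$ respectively, we assume
\[
\bP_{0,1}^{(1)}=\sum_n\int_{B_1}Ve_n\otimes\int_{B_1}Ve_n\ne0,\qquad
\bP_{0,2}^{(2)}=\sum_n\int_{B_2}e_n\otimes\int_{B_2}e_n\ne0 .
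\]

\item \emph{The contrasts and the frequency.} For fixed $\eta_0,c_0,d_0>0$ and
two fixed signs,
\begin{equation}\label{tuning}
\eta_1=\eta_0a^{-2},\qquad 1-k^2\eta_0\lambda_1=\pm c_0a^h,\qquad
1+\eta_2\lambda_2=\pm d_0a^h .
\end{equation}
Thus $k\to k_0:=(\eta_0\lambda_1)^{-1/2}$ and $\eta_2\to-1/\lambda_2$ as
$a\to0$.
\end{enumerate}
\end{assumption}

\begin{notation}
The letters $\sigma,\tau$ run over the $2\aleph$ particles $m_\ell$, and $\ell$
always denotes the type of $\sigma$. The symbol $|\cdot|$ is the Euclidean norm
or the corresponding matrix norm. For operators, $O(\cdot)$ refers to the
operator norm. Implied constants do not depend on $a$, on the centers, or on
$\theta,\pp$. Put
\[
\kappa_1=\frac{\eta_0}{\pm c_0},\qquad \kappa_2=\frac{\eta_2}{\pm d_0},\qquad
\mu=k^2|\kappa_1|\,|\bP_{0,1}^{(1)}|+|\kappa_2|\,|\bP_{0,2}^{(2)}|,\qquad
\delta=a^{2-h},
\]
\[
\GG=\begin{pmatrix}k^4\Upsilon_k&k^2\nabla\Phi_k\times\\
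k^2\nabla\Phi_k\times&k^2\Upsilon_k\end{pmatrix},\qquad
b_\sigma=\begin{pmatrix}ikH^{Inc}(z_\sigma)\\E^{Inc}(z_\sigma)\end{pmatrix},
\]
\[
A_1=\diag\bigl(\kappa_1\bP_{0,1}^{(1)},\ a^h\bP_{0,1}^{(2)}\bigr),\qquad
A_2=\diag\bigl(\eta_2a^{2+h}\bP_{0,2}^{(1)},\ \kappa_2\bP_{0,2}^{(2)}\bigr).
\]
Here $\bP_{0,1}^{(2)}$ and $\bP_{0,2}^{(1)}$ are the two non-resonant tensors of
\cite{CGS3}. Any fixed $3\times3$ matrices may be used in their place. The
Foldy--Lax system for the moments $U_\sigma=(Q_\sigma,R_\sigma)\in\C^6$ is
\begin{equation}\label{FL}
U_\sigma=a^{3-h}A_\ell\Bigl(b_\sigma+\sum_{\tau\ne\sigma}
\GG(z_\sigma,z_\tau)U_\tau\Bigr).
\end{equation}
Grouped by dimers, this is the system \cite[(1.24)]{CGS3}, except in the row of
$Q_{m_2}$. There the printed block $\mathcal B_{32}$ has $k^4$ for $k^2$, and
the printed source lacks the factor $\eta_2$. \emph{Our results hold for both
versions.}
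\end{notation}

\begin{theorem}\label{main}
Let Assumptions~\ref{ass} hold with $3/2\le h<2$ and $t_1\le1-h/3$. In the
critical case $t_2=1-h/3$, assume also that
\begin{equation}\label{q}
q:=\frac{3+k_0^2L^2}{2\beta_0^3}\,\lim_{a\to0}\mu<1 .
\end{equation}
Then, for small $a$, the scattering problem \eqref{maxwell} and the system
\eqref{FL} are uniquely solvable, and
\begin{align}
E^s(x)&=-k^2\sum_\sigma\Bigl[\nabla_y\Phi_k(x,z_\sigma)\times Q_\sigma
-\Upsilon_k(x,z_\sigma)R_\sigma\Bigr]+O\bigl(a^{5-2h-3t_2}\bigr),\label{near}\\
E^\infty(\hat x)&=\frac{k^2}{4\pi}\sum_\sigma e^{-ik\hat x\cdot z_\sigma}
\Bigl[ik\,\hat x\times Q_\sigma+(I-\hat x\otimes\hat x)R_\sigma\Bigr]
+O\bigl(a^{5-2h-3t_2}\bigr).\label{far}
\end{align}
The estimates are uniform in $\hat x$, and in $x$ with $\dist(x,D)\ge r_0$ for
any fixed $r_0>0$.
\end{theorem}

The next two statements are not needed for the proof. They show that neither
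the remainder nor the condition at the critical density can be kept as printed
in \cite{CGS3}.

\begin{proposition}\label{sharp}
In Theorem~\ref{main}, let $h>3/2$, $\aleph\sim\dout^{-3}$ and
$\bP_{0,2}^{(2)}\pp\ne0$ with $\pp$ fixed. If $t_2=1-h/3$, let $\beta_0$ be
sufficiently large. Then, for some $c>0$ and all small $a$, the remainder in
\eqref{far} at $\hat x=\theta$ has modulus at least $c\,a^{5-2h-3t_2}$. If the
cluster stays in a fixed ball, the same holds for \eqref{near} at $x=r\theta$,
for each sufficiently large fixed $r$.
\end{proposition}

\begin{proposition}\label{endpoint}
Let $9/5<h<2$ and $t_1=t_2=1-h/3$. There are clusters with
$\aleph\sim\dout^{-3}$ that satisfy Assumptions~\ref{ass} and the conditions
\cite[(1.21), (1.25)]{CGS3}, and for which the remainder in \eqref{far} is
unbounded as $a\to0$.
\end{proposition}

\section{Discussion of the results}\label{sec:disc}

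\subsection*{Comparison with the original statement}

The theorem of \cite{CGS3} assumes $9/5<h<\min\{2,5-8t_1\}$ and
$k^4<(4\pi)^4c_0^2d_0^2$, which is its condition (1.21). It also uses the
invertibility conditions (1.25). With $\eta_2$ read as $|\eta_2|$, as in their
derivation, these are
\begin{equation}\label{printed}
\tfrac12k^2\mu\,a^{3-h-3t_1}<1,\qquad
k^2\mu'a^{3-h-3t_2}<1-\tfrac12k^2\mu\,a^{3-h-3t_1},
\end{equation}
where $\mu'\ge\mu$ is $\mu$ with $k^2$ replaced by $\max\{1,k^2\}$.

\smallskip\noindent\emph{(a) The hypotheses.} As $a\to0$, \eqref{printed}
forces $t_1\le1-h/3$. So for $t_2<1-h/3$ the original hypotheses imply ours.
For $t_2=1-h/3$, \eqref{printed} gives $k^2\mu<2/3$, and this implies
\eqref{q} whenever $\beta_0^3>k_0^{-2}+L^2/3$. We do not claim that this
threshold is optimal. However, \eqref{printed} does not involve $\beta_0$ at
all, and Proposition~\ref{endpoint} shows that it is not sufficient by itself.

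\smallskip\noindent\emph{(b) The remainder.} The printed remainder is
$O(a^{10-3h-23t_2/2})$, and
\[
5-2h-3t_2\ \ge\ 10-3h-\tfrac{23}2t_2\quad\Longleftrightarrow\quad
h+\tfrac{17}2t_2\ge5 .
\]
In this range Theorem~\ref{main} gives the printed remainder or a smaller one.
Outside it the printed remainder is false, by Proposition~\ref{sharp}. For
example, $h=1.9$ and $t_1=t_2=0.1$ are admissible in \cite{CGS3}. The printed
order is then $a^{3.15}$, and the true order is $a^{0.9}$. The reason is that
retardation moves each resonance by an amount of order $a^2$. This changes the
polarizability by the relative amount $a^{2-h}$, which \eqref{FL} ignores.

\smallskip\noindent\emph{(c) The far field.} Formula \eqref{near} has the
leading term of \cite{CGS3}, and the leading term of \eqref{far} is its far
field. The printed far field omits the factor $k^2/4\pi$ and has the opposite
sign in the magnetic term, so it does not agree with the printed scattered
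field.

\smallskip\noindent\emph{(d) The eigenvalues.} The resonant tensors are written
in \cite{CGS3} with one eigenfunction each, as is appropriate for simple
eigenvalues. We sum over the eigenspace, as in \cite{CGS1}. We also read the
resonance hypothesis as saying that $\lambda_2$ is isolated, since otherwise
$-1/\eta_2$ may meet the spectrum of $\nabla M$ for arbitrarily small $a$.
Isolation is automatic when $B_2$ is smooth and $\lambda_2\ne1/2$.

\subsection*{Reduction to two moments per dimer}

The proof passes through a smaller system, and so also gives the following
counterpart of \cite[Corollary 2.1]{CGS3}.

\begin{corollary}\label{cor}
Theorem~\ref{main} remains true if $\bP_{0,1}^{(2)}$ and $\bP_{0,2}^{(1)}$ are
replaced by $0$, so that only $Q_{m_1}$ and $R_{m_2}$ are nonzero. If
$|z_{m_1}-z_{m_2}|\lesssim a^{t_1}$ for all $m$, these two dipoles may be moved
to the midpoint of the dimer in \eqref{near} and \eqref{far}, with an
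additional error $O(a^{3-h-3t_2+t_1})$.
\end{corollary}

Section~\ref{sec:pre} treats one particle and Section~\ref{sec:alg} the
algebraic system. Section~\ref{sec:proof} combines them to prove
Theorem~\ref{main} and Corollary~\ref{cor}. The appendix proves
Propositions~\ref{sharp} and \ref{endpoint}.

\section{Some preliminaries and a-priori estimates}\label{sec:pre}

\subsection{Decomposition of $\LL^2$}

Let $B=B_\ell$, and extend fields on $B$ by zero. The fields in $\ran\PP$ are
divergence free in $\R^3$ and have mean zero. The range of $\PP^\perp=I-\PP$ is
$\nabla H^1(B)$.

The operator $\mathcal Q=-\nabla\dv(\Phi_0*\cdot)$ has symbol
$\xi\otimes\xi/|\xi|^2$, so it is the orthogonal projector onto gradients in
$\LL^2(\R^3)$. Since $\nabla M$ is its compression to $B$, the operator
$\nabla M$ is self-adjoint and $\nabla M\,\PP=0$. It is also coercive on
$\ran\PP^\perp$. Indeed, if $f=\nabla\psi$ in $B$, extend $\psi$ to
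$\Psi\in H^1(\R^3)$ with $\|\nabla\Psi\|\lesssim\|f\|$. Then
$\|f\|^2=\langle\mathcal Qf,\nabla\Psi\rangle\lesssim\|\mathcal Qf\|\,\|f\|$,
and hence
\begin{equation}\label{coercive}
\langle\nabla Mf,f\rangle=\|\mathcal Qf\|^2\gtrsim\|f\|^2 .
\end{equation}

\subsection{The Lippmann--Schwinger equation}

For compactly supported $J\in\LL^2(\R^3)$, the unique outgoing solution in
$\HH_{\rm loc}(\Curl)$ of $\Curl\Curl E-k^2E=k^2J$ is
$T^kJ=(k^2+\nabla\dv)(\Phi_k*J)$; see, for instance, \cite[Section 2]{ALZ}.
Thus \eqref{maxwell} is equivalent to the following equation for
$J=\eta E\in\LL^2(D)$:
\begin{equation}\label{LS}
\eta^{-1}J-T^kJ=E^{Inc}\ \text{ in }D,\qquad\text{and then }E^s=T^kJ .
\end{equation}
Under the substitution $x=z_\sigma+ay$, the operator $T^k$ on $D_\sigma$ becomes
$T^{ka}$ on $B_\ell$.

With $r=|x-y|$ and $\omega=(x-y)/r$, direct differentiation gives
\begin{equation}\label{Gamma}
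\Gamma_k:=k^2\Upsilon_k-\nabla\nabla\Phi_0
=k^2\Phi_k\,(I-\omega\otimes\omega)
+\frac{3\,\omega\otimes\omega-I}{4\pi r^3}\int_0^{kr}te^{it}\,dt,
\qquad|\Gamma_k|\le\frac{3k^2}{8\pi r}.
\end{equation}
On $B$, the operator $T^s+\nabla M$ has the weakly singular kernel $\Gamma_s$.
Next, $\nabla\dv(\Phi_s*\cdot)$ vanishes on $\ran\PP$ and takes its values in
$\ran\PP^\perp$. Finally $\Phi_s=\Phi_0+is/4\pi+O(s^2)$, and the constant term
is annihilated by $\PP$ on either side. Therefore, as $s\to0$,
\begin{equation}\label{T}
T^s=-\nabla M+O(s^2),\qquad T^s\PP=s^2N\PP+O(s^4),\qquad
\PP T^s=s^2\PP N+O(s^4).
\end{equation}

\subsection{A-priori estimate for one particle}

Define
\[
W_1=a^{-1}\PP+\PP^\perp,\qquad W_2=I,\qquad
\cL_\ell=W_\ell\bigl(\eta_\ell^{-1}-T^{ka}\bigr)W_\ell
\quad\text{on }\LL^2(B_\ell).
\]

\begin{proposition}\label{one}
For small $a$ the operator $\cL_\ell$ is invertible, and
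$\cR_\ell:=a^h\cL_\ell^{-1}=\kappa_\ell\Pi_\ell+O(\delta)$.
\end{proposition}

\begin{proof}
By \eqref{tuning}, $\eta_0^{-1}=k^2\lambda_1+a^h/\kappa_1$ and
$\eta_2^{-1}=-\lambda_2+a^h/\kappa_2$. So \eqref{T} gives
\begin{equation}\label{L}
\begin{aligned}
\cL_1&=\Lambda_1+\frac{a^h}{\kappa_1}\PP
-ak^2\bigl(\PP^\perp N\PP+\PP N\PP^\perp\bigr)+O(a^2),
&\quad\Lambda_1&=k^2\PP(\lambda_1-N)\PP+\nabla M,\\
\cL_2&=\Lambda_2+\frac{a^h}{\kappa_2}I+O(a^2),
&\Lambda_2&=\nabla M-\lambda_2 .
\end{aligned}
\end{equation}
Each $\Lambda_\ell$ is self-adjoint, vanishes on $\ran\Pi_\ell$, and has a
uniformly bounded inverse on $\ker\Pi_\ell$. For $\ell=1$ this follows from
\eqref{coercive} and the compactness of $\PP N\PP$. For $\ell=2$ it holds
because $\lambda_2$ is isolated. With respect to
$\ran\Pi_\ell\oplus\ker\Pi_\ell$, we have in both cases
\[
\cL_\ell=\begin{pmatrix}a^h/\kappa_\ell+O(a^2)&O(a)\\
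O(a)&\Lambda_\ell+O(a)\end{pmatrix}.
\]
The lower right block has a bounded inverse. Its Schur complement is
$\mathcal S_\ell=a^h/\kappa_\ell+O(a^2)$, so that
$a^h\mathcal S_\ell^{-1}=\kappa_\ell+O(\delta)$ on $\ran\Pi_\ell$. The block
inversion formula now yields
\begin{equation}\label{schur}
\cR_\ell=a^h\mathcal S_\ell^{-1}\Pi_\ell+O(a)=\kappa_\ell\Pi_\ell+O(\delta).
\qedhere
\end{equation}
\end{proof}

\section{Linear algebraic system and its invertibility}\label{sec:alg}

We use Schur's test in the following form. If the norms of the blocks of a
matrix have row sums and column sums at most $C$, then the matrix has norm at
most $C$.

\begin{lemma}\label{points}
Let $x_1,\dots,x_n$ have mutual distances at least $d$, with $nd^3\le L^3$. Put
$\Theta=(3+k^2L^2)/2$.
\begin{enumerate}
\item If $r_j:=|x-x_j|\ge d$ for all $j$, then
\[
\sum_jr_j^{-1}\le3L^2d^{-3},\qquad\sum_jr_j^{-4}\le48d^{-4},\qquad
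\sum_jk\,|\nabla\Phi_k(x,x_j)|\le\Theta d^{-3}.
\]
\item The matrix $\bigl(k^2\Upsilon_k(x_i,x_j)\bigr)_{i\ne j}$, with zero
diagonal blocks, has norm at most $\Theta d^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls $\Omega_j=B(x_j,d/2)$ are disjoint and have volume $v=\pi d^3/6$.

(1) For $s\ge1$ the function $|x-\cdot|^{-s}$ is subharmonic away from $x$, so
$\sum r_j^{-s}\le v^{-1}\int_{\bigcup\Omega_j}|x-y|^{-s}dy$. The union avoids
$B(x,d/2)$, which gives the bound for $s=4$. Its volume is at most that of
$B(x,L/2)$, so the integral is at most the integral over that ball. This gives
$3L^2d^{-3}$ for $s=1$ and $12Ld^{-3}$ for $s=2$. As
$|\nabla\Phi_k|\le(r^{-2}+kr^{-1})/4\pi$, the last sum is at most
$\pi^{-1}(3kL+\frac34k^2L^2)d^{-3}\le\Theta d^{-3}$.

(2) Given $\xi_1,\dots,\xi_n\in\C^3$, put $F=\sum_j\xi_j\mathbf 1_{\Omega_j}$.
We have $\mathcal Q(\xi_i\mathbf 1_{\Omega_i})=\xi_i/3$ in $\Omega_i$, and
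$\nabla\nabla\Phi_0$ is harmonic in each variable off the diagonal. By the mean
value property,
\[
v\sum_{j\ne i}\nabla\nabla\Phi_0(x_i,x_j)\xi_j
=\frac1v\int_{\Omega_i}\bigl(\tfrac13-\mathcal Q\bigr)F .
\]
Since $\|\frac13-\mathcal Q\|=\frac23$, the matrix
$(\nabla\nabla\Phi_0(x_i,x_j))_{i\ne j}$ has norm at most
$2/(3v)=4/(\pi d^3)$. By \eqref{Gamma}, part (1) and Schur's test, the matrix
$(\Gamma_k(x_i,x_j))_{i\ne j}$ has norm at most $9k^2L^2/(8\pi d^3)$. The sum
of the two bounds is at most $\Theta d^{-3}$.
\end{proof}

On $\C^{12\aleph}$ put $b=(b_\sigma)$, so that $|b|\sim\sqrt\aleph$, and
\[
K=\bigl(a^{3-h}\GG(z_\sigma,z_\tau)\bigr)_{\sigma\ne\tau},\qquad
A^0=\bigoplus_m\diag\bigl(\kappa_1\bP_{0,1}^{(1)},\,0,\,0,\,
\kappa_2\bP_{0,2}^{(2)}\bigr).
\]
Let $X$ be the resonant subspace, on which $R_{m_1}=Q_{m_2}=0$ for all $m$. The
matrix $A^0$ maps into $X$ and vanishes on $X^\perp$.

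\begin{proposition}\label{alg}
For small $a$ we have $\|K\|\lesssim1$ and $\|(I-A^0K)^{-1}\|\lesssim1$. The
system \eqref{FL} is uniquely solvable, and $u=a^{h-3}U$ satisfies
\begin{equation}\label{u}
u=u^0+O(a^h\sqrt\aleph),\qquad\text{where}\quad
u^0:=(I-A^0K)^{-1}A^0b=O(\sqrt\aleph).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{points} to all $2\aleph$ centers, with
$d=\min\{\din,\dout\}\gtrsim a^{t_1}$ and with $2L$ in place of $L$. This gives
$\|K\|\lesssim a^{3-h-3t_1}\le1$.

Let $w\in X$ have components $Q=(Q_{m_1})_m$ and $R=(R_{m_2})_m$, and put
$\|w\|_X=k|Q|+|R|$. Let $Q',R'$ be the same components of $Kw$. Between
different dimers we apply Lemma~\ref{points} with $d=\dout$. Inside one dimer,
$Q$ and $R$ are coupled only through $\nabla\Phi_k=O(\din^{-2})$. Hence
\begin{equation}\label{rho}
|Q'|\le k\rho\,\|w\|_X,\qquad|R'|\le\rho\,\|w\|_X,\qquad
\rho:=a^{3-h}\bigl(\Theta\dout^{-3}+C\din^{-2}\bigr),
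\end{equation}
and so $\|A^0Kw\|_X\le\mu\rho\,\|w\|_X$. Now
$a^{3-h}\din^{-2}\lesssim a^{t_1}\to0$. Thus $\mu\rho\to0$ if $t_2<1-h/3$, and
$\mu\rho\to q<1$ if $t_2=1-h/3$. The bounded matrix $A^0K$ therefore maps into
$X$ and is a strict contraction there, and its Neumann series converges
uniformly in $a$.

Either version of \eqref{FL} has the form
$\bigl(I-A^0K+O(a^h)\bigr)u=A^0b+O(a^h\sqrt\aleph)$. Another Neumann series
gives \eqref{u}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. The equation in dipole form.} For a field $v$ on $D_\sigma$ write
$\tilde v(y)=v(z_\sigma+ay)$. We take as unknown $f=(f_\sigma)$, in the Hilbert
sum of the spaces $\LL^2(B_\ell)$, defined by
\[
\tilde J=a^{-h}W_\ell f_\sigma .
\]
Introduce the following bounded operators, which do not depend on $a$:
\[
Z_1f=(V\PP f,\ \PP^\perp f),\qquad Z_2f=(0,f),\qquad
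\cM_\ell f=\int_{B_\ell}Z_\ell f\in\C^6 .
\]
If $Z_\ell f=(F,G)$, then $W_\ell f=a^{-1}\Curl F+G$. This identity persists
in $\R^3$ after extension by zero, because $\nu\times F=0$. Integration by
parts therefore has two consequences. First, for smooth $v$,
\begin{equation}\label{receive}
W_\ell\tilde v=Z_\ell^*\bigl(\widetilde{\Curl v},\ \tilde v\bigr).
\end{equation}
Second, the field $E_\sigma=T^k(J\mathbf 1_{D_\sigma})$ radiated by the
particle $\sigma$ satisfies
\begin{equation}\label{emit}
\begin{pmatrix}\Curl E_\sigma\\E_\sigma\end{pmatrix}(x)
=a^{3-h}\int_{B_\ell}\GG(x,z_\sigma+ay)\,Z_\ell f_\sigma(y)\,dy,
\qquad x\notin\overline{D_\sigma}.
\end{equation}
For \eqref{emit}, note that $T^k\Curl=\Curl T^k=k^2\Curl(\Phi_k*\cdot)$, and
that the kernel of $\Curl\Curl(\Phi_k*\cdot)$ off the diagonal is
$k^2\Upsilon_k$.

Rescale \eqref{LS} on $D_\sigma$ and multiply by $W_\ell$. By
Proposition~\ref{one}, the equation is equivalent to
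\begin{equation}\label{exact}
f_\sigma=\cR_\ell W_\ell\tilde v_\sigma,\qquad
v_\sigma=E^{Inc}+\sum_{\tau\ne\sigma}E_\tau .
\end{equation}

\smallskip\emph{Step 2. Freezing the kernel.} Insert \eqref{receive} and
\eqref{emit} in \eqref{exact}, and replace the kernel and the incident field by
their values at the centers. Write $\cR$ and $\cM$ for the direct sums of the
$\cR_\ell$ and $\cM_\ell$ over all particles. Since $Z_\ell^*=\cM_\ell^*$ on
constants, we obtain
\begin{equation}\label{frozen}
f=\cR\bigl(\cM^*b+\cM^*K\cM f+\mathcal Ef+g\bigr),\qquad
\|g\|\lesssim a\sqrt\aleph .
\end{equation}
Here $g$ and the operator $\mathcal E$ are the errors made in the incident field
and in the kernel. For $x\in D_\sigma$, $y\in D_\tau$ and
$r=|z_\sigma-z_\tau|\gg a$,
\[
|\GG(x,y)-\GG(z_\sigma,z_\tau)|\lesssim a\,(r^{-1}+r^{-4}).
\]
Lemma~\ref{points}(1) and Schur's test give
\[
\|\mathcal E\|\lesssim a^{4-h-4t_1}\le a^{h/3}\le\delta,
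\]
where we used $t_1\le1-h/3$ and $h\ge3/2$.

\smallskip\emph{Step 3. Solving the equation.} By the definition of the
tensors, $\cM\bigl(\bigoplus\kappa_\ell\Pi_\ell\bigr)\cM^*=A^0$. So
Proposition~\ref{one} gives
\[
A^\sharp:=\cM\cR\cM^*=A^0+O(\delta).
\]
By Proposition~\ref{alg}, $I-A^\sharp K$ has a uniformly bounded inverse. The
same is then true of $I-\cR\cM^*K\cM$, because
\begin{equation}\label{push}
(I-\cR\cM^*K\cM)^{-1}=I+\cR\cM^*K(I-A^\sharp K)^{-1}\cM .
\end{equation}
As $\|\cR\mathcal E\|\to0$, equation \eqref{frozen} has a unique solution, and
$\|f\|\lesssim\sqrt\aleph$. In particular \eqref{maxwell} is uniquely solvable.

Applying $\cM$ to \eqref{frozen}, we find
\begin{equation}\label{moments}
(I-A^\sharp K)\,\cM f=A^\sharp b+O(a^{h/3}\sqrt\aleph).
\end{equation}
Subtracting the equation for $u^0$ gives
\begin{equation}\label{diff}
(I-A^\sharp K)(\cM f-u^0)=(A^\sharp-A^0)(b+Ku^0)+O(a^{h/3}\sqrt\aleph).
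\end{equation}
Together with \eqref{u}, this shows that $|\cM f-u|\lesssim\delta\sqrt\aleph$.

\smallskip\emph{Step 4. The scattered field and the far field.} Let
$\mathcal G=(k^2\nabla\Phi_k\times,\ k^2\Upsilon_k)$ be the lower block row of
$\GG$. For $\dist(x,D)\ge r_0$, both $\mathcal G(x,y)$ and its $y$-gradient are
bounded near $D$. By \eqref{emit} and the Cauchy--Schwarz inequality,
\begin{equation}\label{last}
\begin{aligned}
E^s(x)&=a^{3-h}\sum_\sigma\mathcal G(x,z_\sigma)(\cM f)_\sigma
+O(a^{4-h}\aleph)\\
&=\sum_\sigma\mathcal G(x,z_\sigma)U_\sigma+O(a^{3-h}\delta\,\aleph).
\end{aligned}
\end{equation}
Since $\nabla_x\Phi_k=-\nabla_y\Phi_k$ and $\aleph\lesssim a^{-3t_2}$, this is
\eqref{near}. The far field of $\mathcal G(\cdot,y)$ is
\[
\mathcal G^\infty(\hat x,y)=\frac{k^2}{4\pi}e^{-ik\hat x\cdot y}
\bigl(ik\,\hat x\times,\ I-\hat x\otimes\hat x\bigr).
\]
It is bounded together with its $y$-gradient, so the same computation gives
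\eqref{far}.\qed

\subsection{Proof of Corollary \ref{cor}}

The two non-resonant tensors were arbitrary, and taking them to be zero gives
$U=a^{3-h}u^0\in X$. Moving each center by $O(a^{t_1})$ changes the sums by
$O(a^{t_1}\sqrt\aleph\,|U|)=O(a^{t_1+3-h}\aleph)$.\qed

\begin{remark}
By \eqref{moments}, using the blocks of $A^\sharp$ instead of $A_1,A_2$ in
\eqref{FL} improves the remainder to $O(a^{3-2h/3-3t_2})$. For this modified
system the remainder printed in \cite{CGS3} holds whenever
$t_2\ge\frac{14}{17}(1-h/3)$, and in particular at the critical density.
\end{remark}

\section{Appendix: Optimality of the remainder and the critical case}

Both propositions follow from the next term in the expansion of $A^\sharp$.

\begin{lemma}\label{shift}
We have $A^\sharp=A^0+\delta A'+o(\delta)$, where
$A'=\bigoplus_m\diag(S_1,0,0,S_2)$ and $S_1,S_2$ are bounded positive
semidefinite matrices. If $\bP_{0,2}^{(2)}\pp\ne0$, then
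$\pp\cdot S_2\pp\ge c>0$ for small $a$.
\end{lemma}

\begin{proof}
Let $N'$ and $\mathsf O$ be the operators with kernels $-r/8\pi$ and
$(I+\omega\otimes\omega)/8\pi r$. Their symbols are $|\xi|^{-4}$ and
$(I-\xi\otimes\xi/|\xi|^2)/|\xi|^2$. So $N'$ is nonnegative on fields of mean
zero, and $\mathsf O$ is nonnegative. One more term in \eqref{T} gives
\[
\PP T^s\PP=s^2\PP N\PP+s^4\PP N'\PP+O(s^5),\qquad
T^s=-\nabla M+s^2\mathsf O+O(s^3).
\]
With the off-diagonal blocks read from \eqref{L}, the Schur complement is
$\mathcal S_\ell=a^h/\kappa_\ell-a^2\Sigma_\ell+O(a^3)$, where
\[
\Sigma_1=k^4\,\Pi_1\bigl(N'+N\PP^\perp(\nabla M)^{-1}\PP^\perp N\bigr)\Pi_1\ge0,
\qquad\Sigma_2=k^2\,\Pi_2\mathsf O\Pi_2\ge0 .
\]
By \eqref{schur},
$\cR_\ell=\kappa_\ell\Pi_\ell+\delta\kappa_\ell^2\Sigma_\ell+O(\delta^2+a)$.
This gives the expansion, with
$A'=\cM\bigl(\bigoplus\kappa_\ell^2\Sigma_\ell\bigr)\cM^*$.

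Finally, $\pp\cdot S_2\pp=\kappa_2^2k^2\langle\mathsf Oe,e\rangle$ with
$e=\Pi_2\pp$. Since $\int e=\bP_{0,2}^{(2)}\pp\ne0$, the continuous function
$\xi\times\hat e(\xi)$ does not vanish identically. Hence
$\langle\mathsf Oe,e\rangle>0$.
\end{proof}

For a ball of radius $\varrho$ and $\lambda_2=1/3$, this Schur complement
vanishes to second order at $1+\eta_2=-2-\frac{12}5(k\varrho)^2$. This agrees
with the classical value from Mie theory \cite[Section 12.1]{BH}.

In both proofs below we use the following identity in the forward direction,
valid for every $w\in\C^{12\aleph}$:
\begin{equation}\label{forward}
\pp\cdot\sum_\sigma\mathcal G^\infty(\theta,z_\sigma)w_\sigma
=\frac{k^2}{4\pi}\langle w,b\rangle .
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
As $h>3/2$, we have $a^{h/3}=o(\delta)$. By \eqref{u}, \eqref{diff} and
Lemma~\ref{shift},
\[
\cM f-u=\delta\,(I-A^0K)^{-1}A'(b+Ku^0)+o(\delta\sqrt\aleph).
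\]
The vector $u^0$ lies in $X$, and $A^0,A'$ map into $X$ and vanish on
$X^\perp$. So only the compression of $K$ to $X$ enters this formula, and it is
$O(\rho)$ by \eqref{rho}. When $\mu\rho\le1/2$ it follows that
\[
\langle\cM f-u,b\rangle
=\delta\bigl(\langle A'b,b\rangle+O(\rho\aleph)+o(\aleph)\bigr),\qquad
\langle A'b,b\rangle\ge\aleph\,\pp\cdot S_2\pp\ge c\,\aleph,
\]
with $c$ and the constant in $O(\cdot)$ independent of $\beta_0$. Now
$\rho\to0$ if $t_2<1-h/3$, and $\lim\rho=O(\beta_0^{-3})$ otherwise. Hence
$|\langle\cM f-u,b\rangle|\ge c\,\delta\aleph/2$. By \eqref{forward} and the
far-field version of the first line of \eqref{last}, the remainder at
$\hat x=\theta$ is $\gtrsim a^{3-h}\delta\aleph\sim a^{5-2h-3t_2}$.

For a cluster in a fixed ball,
$re^{-ikr}\mathcal G(r\theta,z_\sigma)
=\mathcal G^\infty(\theta,z_\sigma)+O(r^{-1})$. Since
$|\cM f-u|\lesssim\delta\sqrt\aleph$, the lower bound carries over to
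\eqref{near} when $r$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{endpoint}]
We arrange the dimers in pairs that resonate in the discrete model, but are
detuned by the shift of Lemma~\ref{shift} in the exact one. Put $t=1-h/3$ and
$\varepsilon=a^{1/4}$, so that $a^{h/3}\ll a^t\ll\varepsilon\ll\delta$. Choose
the sign in \eqref{tuning} so that $\kappa_2>0$. Let $\pp$ be a unit
eigenvector of $\bP_{0,2}^{(2)}$ for its largest eigenvalue, and define
$\gamma$ and $\beta_0$ by
\[
2\pi\gamma^3(1-\varepsilon)=\kappa_2|\bP_{0,2}^{(2)}|,\qquad
\beta_0=\tfrac9{10}\lim_{a\to0}\gamma .
\]
Take $d_0$ large and then $c_0$ large. The conditions
\cite[(1.21), (1.25)]{CGS3} then hold.

All dimers are translates of one dimer whose axis is orthogonal to $\pp$. In
each pair they differ by the translation $\gamma a^t\pp$, except in one pair,
where the translation along $\pp$ is shortened to realize the distance $\dout$.
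Different pairs are at distance at least $a^{-1}$. (Neither
Assumptions~\ref{ass} nor \cite{CGS3} restricts the diameter of the cluster.)
The bound $\|K\|\lesssim1$, Steps 1 and 2 of Section~\ref{sec:proof}, and
Lemma~\ref{shift} do not use \eqref{q}, so they remain valid.

The compression of $K$ to $X$ is $K^0+O(a^t)$, where $K^0$ retains only the
static kernel $\nabla\nabla\Phi_0$ inside each pair. Put $\mathsf D=I-A^0K^0$ on
$X$. On the $Q$-components, $\mathsf D=I+O(1/c_0)$. On the $R$-components of a
regular pair, $\mathsf D$ is the symmetric matrix
\[
\begin{pmatrix}I&-Y\\-Y&I\end{pmatrix},\qquad
Y=\kappa_2\bP_{0,2}^{(2)}\,\frac{3\,\pp\otimes\pp-I}{4\pi\gamma^3}.
\]
Here $Y\pp=(1-\varepsilon)\pp$, and the other eigenvalues of $Y$ lie in
$[-\frac12,0]$. In the exceptional pair $Y$ is multiplied by $(10/9)^3+o(1)$,
so its eigenvalues stay away from $\pm1$. Let $X_0$ be spanned by the vectors
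$(\pp,\pp)$ of the regular pairs. Then $X_0$ reduces $\mathsf D$, we have
$\mathsf D=\varepsilon$ on $X_0$, and $\mathsf D$ has a bounded inverse on
$X\ominus X_0$.

The matrix $I-A^0K$ is block triangular with respect to $X\oplus X^\perp$, with
diagonal blocks $\mathsf D+O(a^t)$ and $I$. As $a^h\ll a^t\ll\varepsilon$, the
system \eqref{FL} is invertible, and
\[
\langle u,b\rangle=\langle\mathsf D^{-1}A^0b,b\rangle+o(\aleph/\varepsilon)
=\bigl(\kappa_2|\bP_{0,2}^{(2)}|+o(1)\bigr)\,\aleph/\varepsilon .
\]
By \eqref{forward} and $a^{3-h}\aleph\sim1$, the leading term of \eqref{far} at
$\hat x=\theta$ has modulus $\gtrsim1/\varepsilon$.

On the other hand, up to $o(\delta)$ the matrix $I-A^\sharp K$ is block
triangular with diagonal blocks $\mathsf D-\delta A'K^0$ and $I$. The
compression of $\mathsf D-\delta A'K^0$ to $X_0$ is the scalar
$\varepsilon-\delta\,\pp\cdot S_2\pp/(2\pi\gamma^3)$, whose modulus is of order
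$\delta$. Its coupling to $X\ominus X_0$ is $O(\delta)$. A Schur complement
gives $\|(I-A^\sharp K)^{-1}\|\lesssim1/\delta$. Since
$\|\mathcal E\|=o(\delta)$, equations \eqref{frozen} and \eqref{push} give
$\|f\|\lesssim\sqrt\aleph/\delta$. By \eqref{emit},
$|E^\infty|\lesssim1/\delta\ll1/\varepsilon$. The remainder in \eqref{far} is
therefore $\gtrsim1/\varepsilon\to\infty$.
\end{proof}

\end{document}
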